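\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newenvironment{theorem}{\noindent\textbf{Theorem.}\itshape}{\par}
\newenvironment{proposition}{\noindent\textbf{Proposition.}\itshape}{\par}
\newenvironment{lemma}{\noindent\textbf{Lemma.}\itshape}{\par}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Paths of smooth shape]{A short proof of the isomorphism theorem and the character formula for Generalized Lakshmibai-Seshadri paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joseph and Lamprou attached a crystal of paths to each dominant weight of an arbitrary Borcherds-Cartan matrix, and established for these crystals an isomorphism theorem and the Weyl-Kac-Borcherds character formula. Both results are given a short proof in the same generality, assuming only elementary facts about Weyl groups. The joining of paths is avoided by allowing the shape of a path to be a smooth curve. The character formula is deduced from two commutation relations between root operators, and no longer depends on the isomorphism theorem or on $B(\infty)$.
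\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Weyl's formula expresses the character of a simple module as a quotient of two alternating sums over the Weyl group. Kac \cite{K} carried it over to symmetrizable Kac-Moody algebras. Borcherds \cite{B} then allowed imaginary simple roots, which bring in a further alternating sum. Littelmann \cite{L1,L2} gave the Weyl-Kac quotient a combinatorial meaning: it counts Lakshmibai-Seshadri paths by their endpoints. These paths form crystals, whose tensor products are governed by his isomorphism theorem.

\subsection{}
The theory of crystals with imaginary simple roots is due to Jeong, Kang, Kashiwara and Shin \cite{JKK,JKKS}. The corresponding path model was found by Joseph and Lamprou \cite{JL}, for any Borcherds-Cartan matrix, symmetrizable or not. They proved that the set $\bbP_\lambda$ of Generalized Lakshmibai-Seshadri (GLS) paths of shape $\lambda$ is a highest weight crystal, that these crystals form a closed family, and that their characters obey Borcherds' formula \cite[6.3.5, 7.4.2, 9.1.3]{JL}.

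Their proofs form one long chain. A study of reduced expressions in a monoid supports a calculus for joining paths of different shapes. This gives the isomorphism theorem, which gives a crystal embedding theorem, which in turn supplies a commutation relation needed for the character formula. Ishii \cite{I} later reproved and generalized the isomorphism theorem. Starting from the crystals of \cite{JL}, he embeds them in Littelmann's model for an auxiliary Kac-Moody algebra, in which each imaginary simple root is replaced by infinitely many real ones.

\subsection{}
We prove the three results directly (Proposition \ref{highest}, Theorems \ref{iso} and \ref{character}). No result on paths or crystals is assumed, even for real simple roots. There are three simplifications.

First, we define GLS paths whose shape is a smooth curve rather than a straight line. The usual arguments apply to them at no extra cost. Every member of the deformation of $\pi_\lambda\otimes\pi_\mu$ to $\pi_{\lambda+\mu}$, except the first, is such a shape, and the first lies in a tensor product. Hence nothing has to be joined.

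Second, for an imaginary index $i$, one can tell whether $e_i$ kills a path from \emph{any} chain presenting that path (Proposition \ref{imaginary}). The commutation relation obtained in \cite{JL} from the embedding theorem follows at once.

Third, the effect of an imaginary $f_i$ on a real $\varepsilon_j$ is given by a closed formula (Lemma \ref{epsilon}). This reduces the imaginary part of the character formula to an alternating sum over the subsets of a set. In particular Section \ref{secchar} is independent of Section \ref{seciso}.

\subsection{}
Several ingredients are adapted from earlier work, although all are proved here. Lemma \ref{realcover}, Proposition \ref{real}, the idea of deforming a path and the cancellation in Lemma \ref{klimyk} come from Littelmann \cite{L2}. From \cite{JL} we take the definitions, the interpolation $\pi^x$, Lemma \ref{perpcover}, the description of the imaginary $f_i$, the plan of Proposition \ref{highest} and the idea of a final cancellation over subsets. Lemmas \ref{signs} and \ref{imcover} and the last step of Proposition \ref{imaginary} rework computations in \cite[2.2.3, 6.3.4, 7.3.6]{JL}. Folding an object which is not straight is familiar from the models of Gaussent and Littelmann \cite{GL} and of Lenart and Postnikov \cite{LP}. For root operators written with running minima, see \cite{BBO}.

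\subsection{}
The embedding theorem is derived in \cite[Section 8]{JL} from the isomorphism theorem by a short formal argument, which we neither use nor repeat. We do not treat Ishii's more general concatenations or his decomposition rules.

\section{Preliminaries}

\subsection{Roots and coroots}

\subsubsection{}
Let $I$ be countable and let $A=(a_{ij})_{i,j\in I}$ be a Borcherds-Cartan matrix. Thus each entry is an integer $\le0$, except that a diagonal entry may equal $2$, and $a_{ij}$ and $a_{ji}$ vanish together. Write $I^{re}$ for the set of real indices, those with $a_{ii}=2$, and $I^{im}$ for the set of the others, called imaginary. Fix a real vector space $\lieh$, with linearly independent coroots $\alpha_i^\vee\in\lieh$ and linearly independent roots $\alpha_i\in\lieh^*$ satisfying $\alpha_i^\vee(\alpha_j)=a_{ij}$. Write $\Pi=\Pi_{re}\sqcup\Pi_{im}$ for the set of the $\alpha_i$, and put $Q=\bbZ\Pi$, $Q^+=\bbN\Pi$. Let $P$ (resp. $P^+$) consist of the $\lambda\in\lieh^*$ with all $\alpha_i^\vee(\lambda)$ in $\bbZ$ (resp. $\bbN$).

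The maps $r_i\nu=\nu-\alpha_i^\vee(\nu)\alpha_i$ are injective, since $a_{ii}\ne1$. They generate a monoid $T$. Those with $i$ real generate the Weyl group $W$.

\subsubsection{}\label{facts}
Our only outside input is the following \cite[3.7, 3.12, 5.1]{K}. The proofs involve finitely many indices at a time, so $I$ may be infinite.
\begin{enumerate}
\item[(a)] One has $W\Pi_{re}\subset Q^+\cup-Q^+$, and for $j$ real, $\alpha_j$ is the only positive element of $W\Pi_{re}$ made negative by $r_j$. For $\beta=w\alpha_j$, the coroot $\beta^\vee=w\alpha_j^\vee$ depends only on $\beta$, and is positive when $\beta$ is.
\item[(b)] Suppose $\alpha_j^\vee(\nu)\in\bbN$ for all real $j$. Then no other element of $W\nu$ has this property, $W\nu\subset\nu-\bbN\Pi_{re}$, and the stabilizer of $\nu$ in $W$ is generated by simple reflections.
\end{enumerate}
The same statements hold with roots and coroots interchanged.

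Take $i$ imaginary and apply (b) to $-\alpha_i$ and $-\alpha_i^\vee$. We find that $W\alpha_i\subset\alpha_i+\bbN\Pi_{re}$, and that $(w\alpha_i)^\vee:=w\alpha_i^\vee$ is well defined and positive. Set
\[
\Phi_{re}=W\Pi_{re}\cap Q^+,\qquad \Phi_{im}=W\Pi_{im},\qquad \Phi=\Phi_{re}\sqcup\Phi_{im}.
\]
Each $\beta=w\alpha_i\in\Phi$ is indivisible in $Q$. It defines $r_\beta=wr_iw^{-1}\in T$, with $r_\beta\nu=\nu-\beta^\vee(\nu)\beta$.

\subsubsection{}\label{roots}
\begin{lemma}
Let $\beta\in\Phi$.
\begin{enumerate}
\item For $i\in I^{im}$, the integers $\alpha_i^\vee(\beta)$ and $\beta^\vee(\alpha_i)$ are both negative or both zero.
\item If $\beta\in\Phi_{im}\setminus\Pi$, then $\alpha_j^\vee(\beta)>0$ and $\beta^\vee(\alpha_j)>0$ for some real $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\beta$ is not simple, then $\alpha_j^\vee(\beta)>0$ for some real $j$. This follows from $\beta^\vee(\beta)=2$ if $\beta\in\Phi_{re}$, and from (b) otherwise. Such a $j$ lies in the support of $\beta$, and $r_j\beta\in\Phi$ has smaller height. By induction the support of $\beta^\vee$ is contained in that of $\beta$, and by symmetry the two are equal. This gives (1).

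For (2), write $\beta=w\alpha_i$ and put $\gamma=-w^{-1}\alpha_j$, with $j$ as above. Then $\gamma^\vee(\alpha_i)<0$. By (1), $\gamma$ is positive and $\beta^\vee(\alpha_j)=-\alpha_i^\vee(\gamma)>0$.
\end{proof}

When the integers in (1) vanish we write $\beta\perp\alpha_i$. In that case $r_\beta$ commutes with $r_i$, and $\beta^\vee\circ r_i=\beta^\vee$.

\subsection{Crystals of paths}

\subsubsection{}\label{operators}
A \emph{path} is a continuous map $\eta$ from $[0,1]$ to a finite dimensional subspace of $\lieh^*$, with $\eta(0)=0$ and $\wt\eta:=\eta(1)\in P$. As in \cite{I}, paths keep their parametrization; that of a GLS path is the one prescribed in \cite[5.2.2]{JL}.

Put $h_i^\eta=\alpha_i^\vee(\eta)$, a function on $[0,1]$, and let $m_i^\eta$ be its minimum. Call $\eta$ \emph{integral} if every $m_i^\eta$ is an integer. For such a path set $\varepsilon_i(\eta)=-m_i^\eta$ and $\varphi_i(\eta)=h_i^\eta(1)-m_i^\eta$. For $i\in I$ and $j\in I^{re}$ define
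\begin{align}
(f_i\eta)(t)&=\eta(t)-\min\Bigl\{1,\ \min_{s\ge t}h_i^\eta(s)-m_i^\eta\Bigr\}\alpha_i &&\text{if }\varphi_i(\eta)>0,\label{f}\\
(e_j\eta)(t)&=\eta(t)+\max\Bigl\{0,\ m_j^\eta+1-\min_{s\le t}h_j^\eta(s)\Bigr\}\alpha_j &&\text{if }\varepsilon_j(\eta)>0.\label{e}
\end{align}
In the remaining cases the result is the symbol $0$. Let $\cF$ be the set of monomials in the $f_i$, and $\cF\eta$ the set of paths obtained by applying them to $\eta$. If $a_{ik}=0$, an operator of index $k$ does not alter $h_i^\eta$. Hence operators of indices $i$ and $k$ then commute.

\subsubsection{}\label{imconvention}
Each crystal $B$ below is a set of integral paths for which $h_i^\eta$ is non-decreasing whenever $i$ is imaginary. For such $i$ one has $\varepsilon_i(\eta)=0$, and \eqref{f} becomes
\begin{equation}\label{fim}
f_i\eta=\eta-\min\{1,h_i^\eta\}\,\alpha_i\qquad\text{if }\alpha_i^\vee(\wt\eta)>0.
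\end{equation}
The function $h_i^{f_i\eta}=h_i^\eta-a_{ii}\min\{1,h_i^\eta\}$ determines $h_i^\eta$, so $f_i\eta$ determines $\eta$. As in \cite[6.3.1]{JL}, one defines $e_i\zeta$ to be the path $\eta$ \emph{belonging to $B$} with $f_i\eta=\zeta$, and to be $0$ if there is none. An isomorphism of crystals is a bijection which preserves $\wt,\varepsilon_i,\varphi_i$ and commutes with all $e_i,f_i$.

\subsubsection{}\label{tensor}
The tensor product of two crystals \cite{JKKS} is the set of pairs $\eta_1\otimes\eta_2$. Weights add, and $\varepsilon_i(\eta_1\otimes\eta_2)=\max\{\varepsilon_i(\eta_1),\varepsilon_i(\eta_2)-\alpha_i^\vee(\wt\eta_1)\}$. The operator $f_i$ acts on the first factor if $\varphi_i(\eta_1)>\varepsilon_i(\eta_2)$ and on the second otherwise. Its partial inverse is $e_i$. For $i$ real, $e_i$ acts on the first factor exactly when $\varphi_i(\eta_1)\ge\varepsilon_i(\eta_2)$.

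Fix non-decreasing $C^1$ maps $p_1,p_2$ of $[0,1]$ onto itself, with $p_1=1$ on $[\frac12,1]$ and $p_2=0$ on $[0,\frac12]$. We identify the pair $\eta_1\otimes\eta_2$ with the concatenation $\eta_1\circ p_1+\eta_2\circ p_2$. Then the rules just stated agree with \ref{operators}. Indeed, the minima of $h_i$ on the two halves of $[0,1]$ are integers, and the second exceeds the first by $\varphi_i(\eta_1)-\varepsilon_i(\eta_2)$. So the coefficient in \eqref{f} varies only on the last half where the overall minimum is attained, and that in \eqref{e} only on the first such half. On that half it is the coefficient for the corresponding factor.

\section{Generalized Lakshmibai-Seshadri paths of smooth shape}

\subsection{The orbit of a shape}

\subsubsection{}
\textbf{Definition.} Let $C$ be the set of $C^1$ functions $g$ on $[0,1]$ with $g(0)=0$ such that either $g=0$ or $g'>0$ everywhere. It is closed under linear combinations with non-negative coefficients. A \emph{shape} is a $C^1$ path $\pi$ with $\alpha_i^\vee(\pi)\in C$ for all $i\in I$.

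For example, $\pi_\lambda(t)=t\lambda$ is a shape for every $\lambda\in P^+$. Fix a shape $\pi$, and let $T\pi$ be its orbit under the pointwise action of $T$.

\subsubsection{}\label{signs}
\begin{lemma}
Let $y\in T\pi$.
\begin{enumerate}
\item The function $\beta^\vee(y)$ lies in $C$ for $\beta\in\Phi_{im}$, and in $C\cup-C$ for $\beta\in\Phi_{re}$.
\item If $i\in I^{im}$, $j\in I^{re}$ and $a_{ij}\neq0$, then $\alpha_i^\vee(y)+\alpha_j^\vee(y)\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) holds for $\pi$, and it passes from $y$ to $wy$ for $w\in W$. We show that it passes to $r_iy$ for $i$ imaginary. Put $p=-\alpha_i^\vee(\beta)$ and $q=-\beta^\vee(\alpha_i)$. Then $\beta^\vee(r_iy)=\beta^\vee(y)+q\,\alpha_i^\vee(y)$, which settles the cases $q=0$ and $\beta^\vee(y)\in C$. In the remaining case $\beta$ is real, $-\beta^\vee(y)\in C$ and $p,q\ge1$. Then
\[
\beta^\vee(r_iy)=q\,\alpha_i^\vee(r_\beta y)-(pq-1)\,\beta^\vee(y)\in C.
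\]
Assertion (2) is clear if $\alpha_j^\vee(y)\in C$. Otherwise write the sum as $\alpha_i^\vee(r_jy)+(1+a_{ij})\alpha_j^\vee(y)$.
\end{proof}

For $j$ real, the derivative of $\alpha_j^\vee(y)$ therefore has a constant sign. We denote it by $\sigma_j(y)\in\{1,0,-1\}$.

\subsection{Covering relations in $T\pi$}

\subsubsection{}
For $x\in T\pi$ and $\beta\in\Phi$ with $\beta^\vee(x(1))>0$, draw an arrow $x\to r_\beta x$ and call $\beta$ its root. An arrow lowers the endpoint by a positive multiple of its root, so the arrows generate a partial order $<$. Write $x\lessdot y$, and speak of a \emph{cover}, if $x<y$ and nothing lies strictly between. Every cover is an arrow. An arrow with root $\alpha_i$ is a cover, because a chain refining it could use no other root.

For $j$ real, $r_jx$ is greater than, equal to or less than $x$ according as $\sigma_j(x)$ is $1$, $0$ or $-1$. An arrow $x\to y$ with root $\beta\ne\alpha_j$ yields an arrow $r_jx\to r_jy$ with root $r_j\beta$.

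\subsubsection{}\label{realcover}
\begin{lemma}
Let $x\lessdot y$ and $j\in I^{re}$.
\begin{enumerate}
\item If $\sigma_j(y)<\sigma_j(x)$, then the root of the cover is $\alpha_j$.
\item If $\sigma_j(y)=\sigma_j(x)\ne0$, then $r_jx\lessdot r_jy$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), any other root would give $x\le r_jx<r_jy\le y$, with one of the outer inequalities strict.

In (2) the root is not $\alpha_j$, so $r_jx<r_jy$. Suppose $r_jx<z<r_jy$. The maps $z\mapsto\min\{z,r_jz\}$ and $z\mapsto\max\{z,r_jz\}$ preserve $\le$, as one sees on arrows. Use the first if the common sign is $1$ and the second if it is $-1$. We find that $z$ or $r_jz$ lies weakly between $x$ and $y$, so equals one of them. Hence $z\in\{x,y\}$. If the sign is $1$ this gives $x<r_jx<z=y$, and if it is $-1$ it gives $x=z<r_jy<y$. Both contradict $x\lessdot y$.
\end{proof}

\subsubsection{}\label{perpcover}
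\begin{lemma}
Let $x\in T\pi$, $i\in I^{im}$ and $\beta\perp\alpha_i$. Then $x\lessdot r_\beta x$ if and only if $r_ix\lessdot r_\beta r_ix$.
\end{lemma}
\begin{proof}
In either pair the two endpoints differ by a multiple of $\beta$, on which $\alpha_i^\vee$ vanishes. By Lemma \ref{roots} (1), a chain of arrows joining the pair uses only roots $\gamma\perp\alpha_i$. Since $r_i$ is injective, a sequence of such roots labels a chain for one pair exactly when it does so for the other.
\end{proof}

\subsubsection{}\label{imcover}
\begin{lemma}
Let $x\lessdot y$ have root $\beta$.
\begin{enumerate}
\item If $\sigma_j(y)\ge0$ for all real $j$, then $\beta\in\Pi_{im}$.
\item If $\beta\in W\alpha_i\setminus\{\alpha_i\}$ with $i\in I^{im}$, then $\alpha_i^\vee(x)>\beta^\vee(x)$ on $(0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be as in (2), and choose $j$ by Lemma \ref{roots} (2). Put $b=\beta^\vee(x(1))>0$ and $c=\alpha_j^\vee(x(1))$. Lemma \ref{signs} gives $0\le\beta^\vee(r_jx(1))=b-c\,\beta^\vee(\alpha_j)$, so $c\le b$. Hence $\alpha_j^\vee(y(1))=c-b\,\alpha_j^\vee(\beta)$ is both $\le0$ and $<c$. If $c\ge0$, this contradicts Lemma \ref{realcover} (1). Therefore
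\[
\sigma_j(x)=\sigma_j(y)=-1.
\]
This excludes such $\beta$ in (1). Real $\beta$ are excluded because they give $\beta^\vee(y(1))<0$.

Moreover $r_jx\lessdot r_jy$ by Lemma \ref{realcover} (2), and the root $r_j\beta$ has smaller height. By induction, on $(0,1]$,
\[
\alpha_i^\vee(x)=\alpha_i^\vee(r_jx)+a_{ij}\,\alpha_j^\vee(x)\ \ge\ \alpha_i^\vee(r_jx)\ \ge\ (r_j\beta)^\vee(r_jx)=\beta^\vee(x).
\]
The second inequality is strict unless $r_j\beta=\alpha_i$. In that case $a_{ij}\ne0$ and the first is strict.
\end{proof}

\subsection{Presentations and integrality}

\subsubsection{}\label{presentation}
\textbf{Definition.} A \emph{presentation} consists of a chain
\[
\pi=y_0\lessdot y_1\lessdot\cdots\lessdot y_N\qquad(N\ge0)
\]
with roots $\beta_1,\dots,\beta_N$, and of times $1\ge t_1\ge\cdots\ge t_N>0$. We require that each $n_k:=\beta_k^\vee(y_{k-1}(t_k))$ be an integer, necessarily positive, and that $n_k=1$ when $\beta_k\in\Phi_{im}$. The cover $y_{k-1}\lessdot y_k$ together with $t_k$ is the $k$th \emph{step}. The path presented is
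\begin{equation}\label{path}
\eta(t)=\pi(t)-\sum_{k=1}^N\beta_k^\vee\bigl(y_{k-1}(\min\{t,t_k\})\bigr)\beta_k .
\end{equation}
Let $\bbP_\pi$ be the set of these paths. A path may have several presentations.

With $t_0=1$ and $t_{N+1}=0$, formula \eqref{path} reads
\begin{equation}\label{piece}
\eta(t)=y_k(t)-\sum_{l>k}n_l\beta_l\qquad(t_{k+1}\le t\le t_k).
\end{equation}
Thus, as time increases, $\eta$ follows translates of $y_N,\dots,y_0$ in that order. Also $\wt\eta\in\pi(1)-Q^+$.

\medskip\noindent\textbf{Remark.} For $\pi=\pi_\lambda$ the orbit is $T\lambda$, covers are pairs at distance one, and all times are rational. The steps with a common time $a$ form an $a$-chain in the sense of \cite[5.2.1]{JL}. Conversely, the chains required in \cite[5.2.2]{JL}, placed end to end, form a presentation. So $\bbP_\lambda:=\bbP_{\pi_\lambda}$ is exactly the set of GLS paths of shape $\lambda$.

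\subsubsection{}\label{integral}
\begin{lemma}
Let $\eta\in\bbP_\pi$ be presented as above, and let $i\in I^{im}$, $j\in I^{re}$.
\begin{enumerate}
\item The function $h_i^\eta$ is non-decreasing. If $a_{ij}\ne0$, then $h_i^\eta+h_j^\eta\ge0$.
\item If $\sigma_j(y_k)<\sigma_j(y_{k-1})$, then $y_k=r_jy_{k-1}$ and $h_j^\eta(t_k)\in\bbZ$.
\item If $h_j^\eta$ has integer values at both ends of an interval, its minimum on that interval is an integer.
\end{enumerate}
In particular $\eta$ is integral.
\end{lemma}
\begin{proof}
Assertion (1) follows from Lemma \ref{signs} and \eqref{piece}. In (2), $\beta_k=\alpha_j$ by Lemma \ref{realcover}, so $h_j^\eta(t_k)\in n_k+\bbZ$ by \eqref{piece}. If (3) failed, the first time $t$ at which the minimum is attained would be interior. The slope is negative just before $t$ and non-negative just after. Hence (2) applies to some step with time $t$, a contradiction.
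\end{proof}

\section{The crystal structure of $\bbP_\pi$}

\subsection{The action of the real operators}

\subsubsection{}\label{real}
\begin{proposition}
For $j\in I^{re}$, the set $\bbP_\pi\cup\{0\}$ is stable under $e_j$ and $f_j$. These operators are mutually inverse where non-zero, and $f_j$ raises $\varepsilon_j$ by one.
\end{proposition}
\begin{proof}
Fix a presentation of $\eta$, and write $h=h_j^\eta$, $m=m_j^\eta$ and $\sigma(k)=\sigma_j(y_k)$. In each of the two cases below we define $a<b$ such that $m<h<m+1$ on $(a,b)$. We then let $p$ be the last index with $t_p\ge b$, and $q$ the last with $t_q>a$. So $\eta$ follows $y_p$ just before $b$ and $y_q$ just after $a$. By Lemma \ref{integral} (2),
\begin{equation}\label{monotone}
\sigma(p)\le\sigma(p+1)\le\cdots\le\sigma(q).
\end{equation}

Suppose $f_j\eta\ne0$. Let $a$ be the last time at which $h=m$, and $b$ the first later time at which $h=m+1$. Then $\sigma(p)=1$, so all the signs in \eqref{monotone} equal $1$. Also $h\ge m+1$ on $[b,1]$ by Lemma \ref{integral} (3). By \eqref{f}, $f_j$ applies $r_j$ to the velocity of $\eta$ on $[a,b]$ and leaves it unchanged elsewhere.

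Take $s\ge q$ maximal with $\sigma(p)=\cdots=\sigma(s)=1$. If $a=0$, then $s=N$. If $a>0$, the slope just before $a$ is not positive, so $s<N$, $t_{s+1}=a$ and $y_{s+1}=r_jy_s$. By Lemma \ref{realcover} (2),
\[
y_0,\dots,y_p,\ r_jy_p,\dots,r_jy_s,\ y_{s+2},\dots,y_N
\]
is a chain of covers. Give the new step $y_p\lessdot r_jy_p$ the time $b$, and keep the other times. By \eqref{piece}, $\alpha_j^\vee(y_p(b))\in h(b)+\bbZ=\bbZ$. Reflecting a step changes neither $n_k$ nor whether its root is imaginary. So this is a presentation of $f_j\eta$.

Suppose $e_j\eta\ne0$. Let $b$ be the first time at which $h=m$, and $a$ the last earlier time at which $h=m+1$. Now $\sigma(q)=-1$, so all the signs in \eqref{monotone} equal $-1$. Also $h\ge m+1$ on $[0,a]$. By \eqref{e}, $e_j$ again reflects the velocity on $[a,b]$.

Take $s\le p$ minimal with $\sigma(s)=\cdots=\sigma(q)=-1$. Since $\sigma(0)\ge0$, we have $s\ge1$ and $y_{s-1}=r_jy_s$. Moreover $t_s=b$, because either $b=1$ or the slope just after $b$ is not negative. As before,
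\[
y_0,\dots,y_{s-1}=r_jy_s,\ r_jy_{s+1},\dots,r_jy_q,\ y_q,\dots,y_N
\]
presents $e_j\eta$, the new step $r_jy_q\lessdot y_q$ having time $a$. If $a=0$, then $q=N$ and we end the chain at $r_jy_N$.

Finally, the reflection lowers the minimum of $h$ by one in the first case and raises it by one in the second. In both cases the opposite operator then selects the same interval $[a,b]$.
\end{proof}

Reflection on $[a,b]$ is how the operators are defined in \cite[4.1]{JL}, so the two definitions agree on $\bbP_\lambda$. The proposition also shows that $\bbP_\pi$ is a union of finite $j$-strings, in which $\varepsilon_j$ and $\varphi_j$ measure the distances to the two ends.

\subsection{The action of the imaginary operators}

\subsubsection{}\label{imaginary}
Let $i\in I^{im}$. Call the $k$th step of a presentation \emph{$i$-exposed} if $\beta_k=\alpha_i$ and $\beta_l\perp\alpha_i$ for all $l>k$.

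\medskip
\begin{proposition}
The set $\bbP_\pi\cup\{0\}$ is stable under $f_i$. For $\zeta\in\bbP_\pi$ the following are equivalent.
\begin{enumerate}
\item $e_i\zeta\ne0$.
\item Some presentation of $\zeta$ has an $i$-exposed step.
\item Every presentation of $\zeta$ has an $i$-exposed step.
\end{enumerate}
Deleting an $i$-exposed step, and keeping the other roots and times, gives a presentation of $e_i\zeta$.
\end{proposition}
\begin{proof}
For any presentation of a path $\eta$, formula \eqref{piece} gives
\begin{equation}\label{count}
h_i^\eta(t_k)=\alpha_i^\vee(y_{k-1}(t_k))+\sum_{l\ge k}n_l\,|\alpha_i^\vee(\beta_l)|,
\end{equation}
and all the terms are non-negative.

Suppose $f_i\eta\ne0$. Let $b$ be the first time at which $h_i^\eta=1$, and $p$ the last index with $t_p\ge b$. For $k>p$ we have $h_i^\eta(t_k)<1$, so $\beta_k\perp\alpha_i$ by \eqref{count}. Hence $h_i^\eta=\alpha_i^\vee(y_p)$ on $[0,b]$. By Lemma \ref{perpcover}, the chain
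\[
y_0,\dots,y_p,\ r_iy_p,\dots,r_iy_N,
\]
with time $b$ for the new step, is a presentation. By \eqref{fim} and \eqref{path} it presents $f_i\eta$. The new step is $i$-exposed. This proves stability, and that (1) implies (2).

Conversely, let step $k$ of a presentation of $\zeta$ be $i$-exposed. For $l\ge k$ we have $y_l=r_iz_l$, where $z_l=r_{\beta_l}\cdots r_{\beta_{k+1}}y_{k-1}\in T\pi$. By Lemma \ref{perpcover}, the chain $y_0,\dots,y_{k-1},z_{k+1},\dots,z_N$ presents a path $\eta$. On $[0,t_k]$ one has $h_i^\eta=\alpha_i^\vee(y_{k-1})$, which equals $1$ at $t_k$. So $f_i\eta=\zeta$ by \eqref{path}. This proves the last assertion, and that (2) implies (1).

It remains to deduce (3) from (2). Let $b$ be the time of an $i$-exposed step in one presentation. By \eqref{count}, $h_i^\zeta(b)=1-a_{ii}$. In any presentation, the coefficient of $\alpha_i$ in $\pi(t)-\zeta(t)$ is
\[
\sum_{k:\ \beta_k\in W\alpha_i}\beta_k^\vee\bigl(y_{k-1}(\min\{t,t_k\})\bigr).
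\]
Each term is $C^1$ with positive derivative on $[0,t_k]$, and constant afterwards. So this function is non-zero exactly when the sum is non-empty, and its corners in $(0,1)$ are exactly the times $t_k<1$ in the sum. The function depends only on $\zeta$. Hence every presentation has a step $k$ with $\beta_k\in W\alpha_i$ and $t_k\le b$. For this step $n_k=1$, and
\[
1-a_{ii}\ \ge\ h_i^\zeta(t_k)=\alpha_i^\vee(y_{k-1}(t_k))+|\alpha_i^\vee(\beta_k)|+\sum_{l>k}n_l\,|\alpha_i^\vee(\beta_l)|.
\]
By Lemma \ref{imcover} (2), the first term on the right is at least $1$, with equality only if $\beta_k=\alpha_i$. The second is at least $-a_{ii}$. Thus $\beta_k=\alpha_i$ and the last sum vanishes, so the step is $i$-exposed.
\end{proof}

\subsubsection{}\label{highest}
\begin{proposition}
The only path in $\bbP_\pi$ killed by every $e_i$ is $\pi$, and $\bbP_\pi=\cF\pi$.
\end{proposition}
\begin{proof}
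Let $\zeta\ne\pi$ be killed by every real $e_j$, and choose a presentation. Then $N\ge1$. Since $\zeta=y_N$ near $0$ and $h_j^\zeta\ge0$, we have $\sigma_j(y_N)\ge0$ for all real $j$. By Lemma \ref{imcover} (1), $\beta_N=\alpha_i$ with $i$ imaginary. The last step is $i$-exposed, so $e_i\zeta\ne0$. All weights lie in $\pi(1)-Q^+$, so $\pi$ is killed by every $e_i$, and any other path can be raised to $\pi$ in finitely many moves.
\end{proof}

\subsection{Two commutation relations}
In this subsection $B$ is either $\bbP_\pi$ or $\bbP_\lambda\otimes\bbP_\mu$. Lemma \ref{integral} (1) is inherited by concatenations, so it holds in both cases.

\subsubsection{}\label{epsilon}
\begin{lemma}
Let $i\in I^{im}$, $j\in I^{re}$, $\eta\in B$ and $\zeta=f_i\eta\ne0$. Then
\[
\varepsilon_j(\zeta)=\max\{0,\ \varepsilon_j(\eta)+a_{ji}\}.
\]
If this number is positive, then $e_j\zeta=f_ie_j\eta$.
\end{lemma}
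\begin{proof}
If $a_{ij}=0$, this is clear from \ref{operators}. Suppose $a_{ij}\ne0$, and let $b$ be the first time at which $h_i^\eta=1$. Consider the two functions
\[
h_j^\zeta=h_j^\eta-a_{ji}\min\{1,h_i^\eta\}\qquad\text{and}\qquad h_j^\eta-a_{ji}.
\]
They agree on $[b,1]$. On $[0,b]$ both are at least $h_j^\eta+h_i^\eta\ge0$. Hence $m_j^\zeta=\min\{0,m_j^\eta-a_{ji}\}$, which is the first assertion.

If $m_j^\zeta\le-1$, then $h_j^\zeta-m_j^\zeta$ and $h_j^\eta-m_j^\eta$ agree on $[b,1]$ and are at least $1$ on $[0,b]$. By \eqref{e}, $e_j$ adds the same function to $\zeta$ as to $\eta$, and this function vanishes on $[0,b]$. Since $h_i^{e_j\eta}$ is non-decreasing, it follows that $\min\{1,h_i^{e_j\eta}\}=\min\{1,h_i^\eta\}$. Now apply \eqref{fim}.
\end{proof}

\subsubsection{}\label{diamond}
\begin{lemma}
Let $\zeta\in B$, $i\in I^{im}$ and $k\ne i$. If $e_i\zeta$ and $e_k\zeta$ are non-zero, then $e_ie_k\zeta=e_ke_i\zeta\ne0$. If moreover $k$ is imaginary, then $a_{ik}=0$.
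\end{lemma}
\begin{proof}
For $k$ real, apply Lemma \ref{epsilon} with $\eta=e_i\zeta$. Let $k$ be imaginary. It suffices to show that $a_{ik}=0$ and that one of the two products is non-zero, since $f_i$ and $f_k$ then commute.

Take $B=\bbP_\pi$. By Proposition \ref{imaginary}, one and the same presentation of $\zeta$ has an $i$-exposed step and a $k$-exposed step. One of them follows the other in the chain, so $a_{ik}=0$. Deleting either leaves the other exposed, as required.

Take $B=\bbP_\lambda\otimes\bbP_\mu$ and $\zeta=\zeta_1\otimes\zeta_2$. By \ref{tensor}, $e_i\zeta$ is non-zero in just two cases. Either $e_i\zeta_1\ne0$, and $e_i$ acts on the first factor; or $\alpha_i^\vee(\wt\zeta_1)=0$ and $e_i\zeta_2\ne0$, and it acts on the second. If $e_i$ and $e_k$ act on the same factor, apply the previous paragraph to that factor. Otherwise we may assume that $e_i$ acts on the first and $e_k$ on the second. Then
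\[
0=\alpha_k^\vee(\wt\zeta_1)=\alpha_k^\vee(\wt e_i\zeta_1)+|a_{ki}|.
\]
Both terms are non-negative, so both vanish, and $e_ke_i\zeta=e_i\zeta_1\otimes e_k\zeta_2\neq0$.
\end{proof}

\section{The Isomorphism Theorem}\label{seciso}

\subsection{A deformation through shapes}
Fix $\lambda,\mu\in P^+$. For real $x\in[0,1]$ put
\[
\pi^x=(1-x)\,(\pi_\lambda\otimes\pi_\mu)+x\,\pi_{\lambda+\mu}.
\]
Its velocity is $((1-x)p_1'+x)\lambda+((1-x)p_2'+x)\mu$. For $x>0$ both coefficients are positive, so $\pi^x$ is a shape, and we regard it as an element of $\bbP_{\pi^x}$. We regard $\pi^0$ as an element of $\bbP_\lambda\otimes\bbP_\mu$. Continuity in $x$ refers to uniform convergence of paths.

\subsubsection{}\label{continuity}
\begin{lemma}
Let $u$ be a monomial in the $f_i$, $i\in I$, and the $e_j$, $j\in I^{re}$. Either $u\pi^x=0$ for all $x$, or $u\pi^x$ is non-zero for all $x$ and continuous in $x$.
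\end{lemma}
\begin{proof}
All the paths concerned are integral. Along a continuous family of them, $\varepsilon_i$ and $\varphi_i$ are continuous and integer valued, hence constant. Formulae \eqref{f} and \eqref{e} are continuous in $\eta$. Induct on the length of $u$.
\end{proof}

\subsubsection{}\label{strict}
\begin{lemma}
For every $x$, the set $\cF\pi^x\cup\{0\}$ is stable under all the $e_i$.
\end{lemma}
\begin{proof}
For $x>0$ this is Proposition \ref{highest}. So let $u\in\cF$ and suppose $e_iu\pi^0\ne0$.

Let $i$ be real. For each $x>0$ we have $0\neq e_iu\pi^x=v\pi^x$ for some $v\in\cF$. The weight determines the letters of $v$, so there are finitely many possible $v$. One of them serves for arbitrarily small $x$, and so for $x=0$ by Lemma \ref{continuity}.

Let $i$ be imaginary, and induct on the length of $u$. Since $e_i\pi^0=0$ for reasons of weight, we can write $u=f_kv$. If $k=i$, then $e_iu\pi^0=v\pi^0$. Otherwise Lemma \ref{diamond} gives $e_iu\pi^0=f_ke_iv\pi^0$, and the induction hypothesis applies to $v$.
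\end{proof}

\subsection{Closure of the family $\{\bbP_\lambda\}$}

\subsubsection{}\label{relations}
\begin{lemma}
Let $u,u'\in\cF$. If $u\pi^x=u'\pi^x\ne0$ holds for one value $x_0$, then it holds for all $x\in[0,1]$.
\end{lemma}
\begin{proof}
Comparing weights, $u$ and $u'$ have the same length. We induct on it, length zero being trivial. Write $u=f_iv$ and $u'=f_kv'$.

Suppose one of $i,k$ is real, say $k$. For each rearrangement $z$ of the letters of $v'$, put
\[
Z_z=\{x\in[0,1]\mid e_ku\pi^x=z\pi^x\}.
\]
By Lemmas \ref{continuity} and \ref{strict}, $e_ku\pi^x$ is never $0$, and these finitely many sets are closed and cover $[0,1]$. By induction, two of them which meet are equal. Since $[0,1]$ is connected and $x_0\in Z_{v'}$, we get $Z_{v'}=[0,1]$. Now apply $f_k$.

Suppose both are imaginary. If $i=k$, cancel $f_i$ and use induction. Otherwise Lemmas \ref{diamond} and \ref{strict} show that $a_{ik}=0$ and give $z\in\cF$ such that
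\[
v\pi^x=f_kz\pi^x,\qquad v'\pi^x=f_iz\pi^x
\]
for $x=x_0$. By induction these hold for all $x$. Since $f_i$ and $f_k$ commute, the lemma follows.
\end{proof}

\subsubsection{}\label{iso}
\begin{theorem}
For all $\lambda,\mu\in P^+$, the subcrystal of $\bbP_\lambda\otimes\bbP_\mu$ generated by $\pi_\lambda\otimes\pi_\mu$ under all the $e_i,f_i$ equals $\cF(\pi_\lambda\otimes\pi_\mu)$, and it is isomorphic to $\bbP_{\lambda+\mu}$.
\end{theorem}
\begin{proof}
The first assertion is Lemma \ref{strict}. By Lemmas \ref{continuity} and \ref{relations}, $u\pi^0\mapsto u\pi^1$ is a well defined bijection from $\cF\pi^0$ to $\cF\pi^1=\bbP_{\lambda+\mu}$. It commutes with the $f_i$, and hence with their partial inverses $e_i$. It preserves weights, and it preserves $\varepsilon_i$ and $\varphi_i$ because these are constant along the deformation.
\end{proof}

\section{The Character Formula}\label{secchar}

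\subsection{Statement of the formula}

\subsubsection{}
Choose $\rho\in\lieh^*$ with $\alpha_i^\vee(\rho)=a_{ii}/2$ for all $i$. Let $\cP$ be the set of finite subsets $F\subset I^{im}$ such that $a_{ik}=0$ for all \emph{distinct} $i,k\in F$. (This is Borcherds' condition, and \cite[9.1.1]{JL} is to be read in this way.) Put
\begin{gather*}
s(F)=\sum_{i\in F}\alpha_i,\qquad J(\gamma)=\sum_{w\in W}(-1)^{\ell(w)}e^{w\gamma},\\
\cP^\nu=\{F\in\cP\mid\alpha_i^\vee(\nu)=0\text{ for all }i\in F\}.
\end{gather*}
Since $\bbP_\lambda=\cF\pi_\lambda$, there are finitely many paths of each weight. So $\car\bbP_\lambda=\sum_\eta e^{\wt\eta}$ is $e^\lambda$ times a formal power series in the $e^{-\alpha_i}$. By \ref{facts} (b), the weights $w(\rho-s(F))$ lie in $\rho-Q^+$ and are distinct for distinct pairs $(w,F)$. So the denominator below is $e^\rho$ times a power series with constant term $1$.

\subsubsection{}\label{character}
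\begin{theorem}
For every Borcherds-Cartan matrix and every $\lambda\in P^+$,
\[
\car\bbP_\lambda=\frac{\sum_{F\in\cP^\lambda}(-1)^{|F|}J(\lambda+\rho-s(F))}{\sum_{F\in\cP}(-1)^{|F|}J(\rho-s(F))}.
\]
\end{theorem}

We multiply by the denominator and perform two cancellations, one for the real indices and one for the imaginary ones.

\subsection{Proof of Theorem \ref{character}}

\subsubsection{}\label{klimyk}
Call $(F,\eta)\in\cP\times\bbP_\lambda$ \emph{admissible} if $\varepsilon_j(\eta)+\alpha_j^\vee(s(F))\le0$ for all real $j$.

\medskip
\begin{lemma}
Fix $F\in\cP$ and put $\gamma=\rho-s(F)$. Then
\[
J(\gamma)\,\car\bbP_\lambda=\sum_{\eta:\ (F,\eta)\text{ admissible}}J(\gamma+\wt\eta).
\]
\end{lemma}
\begin{proof}
For $j$ real, $r_j$ permutes the weights of each $j$-string. So $\car\bbP_\lambda$ is $W$-invariant, and the left hand side equals
\[
\sum_{w,\eta}(-1)^{\ell(w)}e^{w(\gamma+\wt\eta)},
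\]
in which each exponent still occurs finitely often.

Put $c_j=\alpha_j^\vee(\gamma)\ge1$. The pair $(F,\eta)$ fails to be admissible exactly when $h_j^\eta$ takes the value $-c_j$ for some real $j$. Only finitely many $j$ can do so, since each lies in the support of $\lambda-\wt\eta$. Let $t$ be the first time at which this happens. Let $j$ be the first index for which it happens at $t$, in a fixed enumeration of $I$.

Let $\eta_0,\dots,\eta_d$, with $\eta_l=f_j^l\eta_0$, be the members of the $j$-string of $\eta$ satisfying $\varepsilon_j\ge c_j$. The operator $f_j$ does not alter a path until after the last minimum of $h_j$. Hence all the $\eta_l$ agree on $[0,t]$ and give the same pair $(t,j)$. From $\varepsilon_j(\eta_0)=c_j$ and $\varphi_j(\eta_0)=d$ we get $\alpha_j^\vee(\gamma+\wt\eta_l)=d-2l$, and so
\[
r_j(\gamma+\wt\eta_l)=\gamma+\wt\eta_{d-l}.
\]
Thus $(w,\eta_l)\mapsto(wr_j,\eta_{d-l})$ is a sign-reversing involution on the terms which are not admissible.
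\end{proof}

\subsubsection{}\label{bijection}
For $\zeta\in\bbP_\lambda$ put $E(\zeta)=\{i\in I^{im}\mid e_i\zeta\ne0\}$. This set is finite for reasons of weight, and it belongs to $\cP$ by Lemma \ref{diamond}. For $S\in\cP$, let $f_S$ be the product of the commuting operators $f_i$, $i\in S$. To a pair $(F,\eta)\in\cP\times\bbP_\lambda$ attach
\[
S=\{i\in F\mid\alpha_i^\vee(\wt\eta)>0\},\qquad G=F\setminus S,\qquad\zeta=f_S\eta.
\]

\begin{lemma}
This is a bijection from $\cP\times\bbP_\lambda$ onto the set of triples $(\zeta,S,G)$ with $\zeta\in\bbP_\lambda$, $S\subset E(\zeta)$ and $G\in\cP^{\wt\zeta}$. The pair is admissible if and only if $\zeta$ is killed by every real $e_j$.
\end{lemma}
\begin{proof}
For distinct $i,k\in F$, the operator $f_i$ does not alter $h_k$. So $\zeta\ne0$ and the triple is of the stated kind.

Conversely, take such a triple. Repeated use of Lemma \ref{diamond} gives $\zeta=f_S\eta$ for a unique $\eta\in\bbP_\lambda$. Then $\alpha_i^\vee(\wt\eta)>0$ for $i\in S$. For $k\in G$,
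\[
0=\alpha_k^\vee(\wt\zeta)=\alpha_k^\vee(\wt\eta)+\sum_{i\in S}|a_{ki}|,
\]
so every term vanishes. Hence $S\cap G=\emptyset$, $S\cup G\in\cP$, and $(S\cup G,\eta)$ is the unique preimage.

Let $j$ be real. Lemma \ref{epsilon} gives
\[
\varepsilon_j(\zeta)=\max\{0,\ \varepsilon_j(\eta)+\alpha_j^\vee(s(S))\}.
\]
If $\alpha_j^\vee(s(G))=0$, this vanishes exactly when the admissibility condition holds at $j$. Otherwise $a_{kj}\ne0$ for some $k\in G$. Since $h_k^\eta=0$, Lemma \ref{integral} (1) gives $\varepsilon_j(\eta)=0$. Then $\varepsilon_j(\zeta)=0$, and the condition holds at $j$ as well.
\end{proof}

\subsubsection{}
Under this bijection $\wt\eta-s(F)=\wt\zeta-s(G)$ and $|F|=|S|+|G|$. By Lemmas \ref{klimyk} and \ref{bijection}, the product of $\car\bbP_\lambda$ with the denominator in Theorem \ref{character} is therefore
\[
\sum_\zeta\Bigl(\sum_{S\subset E(\zeta)}(-1)^{|S|}\Bigr)\sum_{G\in\cP^{\wt\zeta}}(-1)^{|G|}J(\wt\zeta+\rho-s(G)),
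\]
where $\zeta$ runs over the paths killed by every real $e_j$. The sum in parentheses vanishes unless $E(\zeta)$ is empty. By Proposition \ref{highest}, this leaves only $\zeta=\pi_\lambda$, whose contribution is the numerator. The theorem is proved. \qed

\begin{thebibliography}{JKKS}

\bibitem[BBO]{BBO} P. Biane, P. Bougerol and N. O'Connell, Littelmann paths and Brownian paths, Duke Math. J. 130 (2005), 127--167.

\bibitem[B]{B} R. E. Borcherds, Generalized Kac-Moody algebras, J. Algebra 115 (1988), 501--512.

\bibitem[GL]{GL} S. Gaussent and P. Littelmann, LS galleries, the path model, and MV cycles, Duke Math. J. 127 (2005), 35--88.

\bibitem[I]{I} M. Ishii, Path model for representations of generalized Kac-Moody algebras, J. Algebra 379 (2013); arXiv:1112.3708.

\bibitem[JKK]{JKK} K. Jeong, S.-J. Kang and M. Kashiwara, Crystal bases for quantum generalized Kac-Moody algebras, Proc. London Math. Soc. (3) 90 (2005), 395--438.

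\bibitem[JKKS]{JKKS} K. Jeong, S.-J. Kang, M. Kashiwara and D.-U. Shin, Abstract crystals for quantum generalized Kac-Moody algebras, Int. Math. Res. Not. (2007); arXiv:math/0610714.

\bibitem[JL]{JL} A. Joseph and P. Lamprou, A Littelmann path model for crystals of generalized Kac-Moody algebras, Adv. Math. 221 (2009). Our numbering refers to the revised version, arXiv:0804.1485.

\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.

\bibitem[LP]{LP} C. Lenart and A. Postnikov, A combinatorial model for crystals of Kac-Moody algebras, Trans. Amer. Math. Soc. 360 (2008), 4349--4381.

\bibitem[L1]{L1} P. Littelmann, A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras, Invent. Math. 116 (1994), 329--346.

\bibitem[L2]{L2} P. Littelmann, Paths and root operators in representation theory, Ann. of Math. (2) 142 (1995), 499--525.

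\end{thebibliography}

\end{document}
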